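# A short proof of the atomic-or-Bernoulli alternative for topologically neutral center

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponce stated the following alternative for conservative ergodic partially hyperbolic diffeomorphisms with one-dimensional topologically neutral center. Either the center conditional measures are atomic or supported on Cantor sets, or the center foliation is leafwise absolutely continuous and the map is Bernoulli. The statement overlooks certain maps with an irrational rotation factor. We identify the exceptions exactly and prove the corrected theorem under the original hypotheses. The proof is short and rests only on classical facts. In particular, one coupling replaces the regular coverings and approximate matchings in the usual proof of the Bernoulli property.

## 1. Results

Throughout, $M$ is a closed connected Riemannian manifold, $f$ is a $C^{1+\beta}$ partially hyperbolic diffeomorphism with splitting $E^s\oplus E^c\oplus E^u$, and $\mu$ is an invariant probability measure equivalent to volume.

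The center is *Lyapunov stable* if for every $\varepsilon>0$ there is $\delta>0$ such that, whenever a path $\gamma$ tangent to $E^c$ is shorter than $\delta$, all the paths $f^n\gamma$ with $n\ge0$ are shorter than $\varepsilon$. It is *topologically neutral* if this holds for all $n\in\mathbb Z$. A foliation is *leafwise absolutely continuous* if, in each foliation box, almost all conditional measures of $\mu$ on plaques are equivalent to leaf volume.

The main theorem of Ponce [P, Theorem A] has the following hypothesis.

> **(H)** The measure $\mu$ is ergodic. The center is one-dimensional, is topologically neutral, and has an orientation preserved by $f$.

It asserts that either the center conditional measures are atomic or supported on Cantor sets, or the center foliation $W^c$ is leafwise absolutely continuous and $f$ is Bernoulli.

**As stated, this is false.** Let $f$ be the product of a hyperbolic automorphism of $\mathbb T^2$ and an irrational rotation of the circle, and let $\mu$ be Lebesgue measure. Then (H) holds and the center conditional measures are Lebesgue. But $f$ has a rotation factor, so it is not Bernoulli. The proof in [P] applies a theorem about K-automorphisms without checking the K-property.

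We prove that such a factor is the only obstruction.

**Theorem 1.** *Under (H), exactly one of the following holds.*

1. *The center conditional measures are atomic.*
2. *$W^c$ is leafwise absolutely continuous and $(f,\mu)$ is Bernoulli.*
3. *$W^c$ is leafwise absolutely continuous, and there is a continuous map $e:M\to S^1\subset\mathbb C$ with $e\circ f=\zeta e$, where $\zeta$ is not a root of unity.*

Every map in case 3 is a counterexample to the original statement. So Theorem 1 establishes Ponce's conclusion for every map for which it is true, and without the Cantor alternative.

Case 3 cannot occur if $f$ is weakly mixing or topologically mixing. Nor can it occur if $f$ is essentially accessible, since $|e(x)-e(y)|=|e(f^nx)-e(f^ny)|$ forces $e$ to be constant on stable and unstable leaves.

We also strengthen [P, Theorem B], which assumes the K-property.

**Theorem 2.** *Suppose that $f$ is dynamically coherent, its center (of any dimension) is Lyapunov stable, $W^{cs}$ is leafwise absolutely continuous, and $\mu$ is ergodic. If $(f,\mu)$ is weakly mixing, then it is Bernoulli. Otherwise there is a map $e$ as in case 3.*

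### Previous work and what is new

To my knowledge, the only earlier route to this alternative is that of [P]. It has four stages, and we replace each of them.

**The invariant center length.** Bonatti and Zhang [BZ] construct it, for transitive maps, by classifying the limits of iterates along center leaves. In §4 we reprove the case we need by showing that one explicit function is continuous.

**The conditional measures.** Espitia, Ponce and Varão [EPV] devote a separate paper to their classification. Its current version removes the Cantor case for fully supported measures: the conditional measures are atomic or equivalent to the *invariant* length. In §5 this takes one paragraph.

**Passage to Riemannian length.** Ponce uses an inequality $\rho\le Cd$ between an arbitrary continuous invariant leaf metric $\rho$ and the invariant length $d$ [P, Theorem C]. That inequality fails for $\rho=\sqrt d$, so a different argument is needed. In §6 we use the fact that a translation quasi-invariant measure on $\mathbb R$ is equivalent to Lebesgue measure. Avila, Viana and Wilkinson [AVW1, AVW2] obtained related atomic/Lebesgue dichotomies using accessibility, which we do not assume.

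**The Bernoulli property.** Ponce follows Ornstein–Weiss [OW], Chernov–Haskell [CH] and Ponce–Tahzibi–Varão [PTV]. One covers most of $M$ by rectangles on which $\mu$ is nearly a product, and then assembles approximately measure-preserving matchings. Recent treatments such as [A, LY] also work with rectangle coverings. In §3 we need only equivalence to a product measure on finitely many fixed boxes, and no Jacobian estimates.

None of the results of these papers is used below. Borrowed ideas are credited where they appear.

## 2. Notation and classical facts

For $*\in\{s,c,u,cs,cu\}$, let $W^*(x)$ be the leaf through $x$ and $W^*_r(x)$ the open ball of radius $r$ in that leaf. Let $\lambda^*_x$ be the volume of the leaf, viewed as a measure on $M$. Write $W^*(E)=\bigcup_{x\in E}W^*(x)$, and define $W^*_r(E)$ similarly. We use an adapted metric and fix $\theta<1$ strictly larger than $\sup\|Df|E^s\|$ and $\sup\|Df^{-1}|E^u\|$.

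A foliation $W^*$ is leafwise absolutely continuous as soon as every Borel set $E$ satisfies
$$\mu(E)=0\iff \lambda^*_x(E)=0\ \text{ for $\mu$-a.e. }x. \tag{N}$$
Indeed, consider a box with plaques $P$ and quotient measure $\hat\mu$. Then (N) implies that $\mu$ and $\int\lambda_P\,d\hat\mu(P)$ have the same null sets in the box. One direction is immediate. For the other, discard the exceptional plaques and note that a leaf contains only countably many plaques.

Besides textbook measure theory and ergodic theory, we use four facts.

**(F1) Foliations.** The bundle $E^c$ is Hölder continuous [BP]. If the center is topologically neutral, then $f$ is dynamically coherent and $E^c$ is uniquely integrable [HHU, Theorem 7.5 and Corollary 7.6]. For coherent $f$, the foliations $W^c$ and $W^s$ restrict to transverse foliations of each $cs$-leaf. The same holds with $u$ in place of $s$.

**(F2) Absolute continuity of the strong foliations** [BP, BaP]. The foliations $W^s$ and $W^u$ satisfy (N). A Borel subset $E$ of a $cs$-leaf has zero leaf volume if and only if $\mu(W^u(E))=0$. The same holds for saturation by unstable plaques in a box.

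**(F3) Tails** [RS]. Let $\alpha$ be a finite partition, and let $\alpha(x)$ be the atom containing $x$. The past tail $\bigcap_k\sigma(\alpha\circ f^{i}:i\le-k)$ and the future tail $\bigcap_k\sigma(\alpha\circ f^{i}:i\ge k)$ agree modulo $\mu$.

**(F4) Ornstein's criterion** [O]. For probability measures $\nu,\nu'$ on $M$, put
$$\bar d_n(\nu,\nu')=\inf\ \mathbb E\Big[\tfrac1n\#\{0\le i<n:\alpha(f^iX)\ne\alpha(f^iY)\}\Big].$$
The infimum is over pairs of random points $X,Y$ with laws $\nu,\nu'$. This is a convex pseudometric. The partition $\alpha$ is very weak Bernoulli if
$$\lim_{n\to\infty}\ \sup_{m\ge1}\sum_{A\in\bigvee_{i=1}^m f^i\alpha}\mu(A)\,\bar d_n\big(\mu(\cdot\,|A),\mu\big)=0. \tag{1}$$
If an increasing sequence of such partitions generates the Borel $\sigma$-algebra, then $(f,\mu)$ is Bernoulli.

## 3. Proof of Theorem 2

Tail triviality controls measures that are absolutely continuous with respect to $\mu$. We will show that a measure on an unstable plaque is shadowed forever by such a measure. This is a $\bar d$-version of the idea behind Ledrappier's criterion for the weak Bernoulli property [L].

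### The coupling

Cover $M$ by finitely many small open boxes $B\cong U\times V$, where the sets $U\times\{v\}$ are unstable plaques and the sets $\{u\}\times V$ are $cs$-plaques. Let $a$ and $b$ be the marginals of $\mu|_B$ on $U$ and $V$. They have full support.

By (F2), leaf volume on each $\{u\}\times V$ is equivalent to $b$. Since $W^{cs}$ is leafwise absolutely continuous,
$$\mu|_B\sim a\times b. \tag{2}$$
Nearby points of a $cs$-plaque are joined by a short stable path followed by a short center path. Lyapunov stability therefore gives
$$\sup_{n\ge0,\ u\in U}d\big(f^n(u,v),f^n(u,v')\big)\to0\quad\text{as }v'\to v. \tag{3}$$

Call a probability measure a *plaque measure* if, in one of the boxes, it has the form $a'\times\delta_v$ with $a'\ll a$.

**Lemma 3.** *For every plaque measure $\nu$ and every $\varepsilon>0$, there are random points $X,Y$ such that $X$ has law $\nu$, the law $\nu'$ of $Y$ satisfies $\nu'\ll\mu$, and $d(f^nX,f^nY)\le\varepsilon$ for all $n\ge0$.*

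*Proof.* Choose $u$ with law $a'$. Independently, choose $v'$ according to $b$ conditioned on a small neighborhood of $v$. Put $X=(u,v)$ and $Y=(u,v')$, and apply (2) and (3). ∎

Number the boxes $B_1,B_2,\dots$. Partition each set $B_j\setminus\bigcup_{i<j}B_i$ by the unstable plaques of $B_j$, and call the resulting measurable partition $\eta$. By (2), almost every conditional measure $\mu^\eta_x$ is a plaque measure.

### The partitions

For each $z\in M$,
$$\int_0^1\sum_{n\ge0}\mu\{x:|d(x,z)-r|\le\theta^n\}\,dr\le2\sum_{n\ge0}\theta^n<\infty .$$
So the sum on the left is finite for almost every radius $r$.

Let $\alpha$ be the partition generated by finitely many balls $B(z_j,r_j)$ with such radii. An increasing sequence of these partitions generates the Borel $\sigma$-algebra. It therefore suffices to prove (1) for $\alpha$.

Put $N_\varepsilon=\bigcup_j\{x:|d(x,z_j)-r_j|\le\varepsilon\}$. If $x\notin N_\varepsilon$ and $d(x,y)\le\varepsilon$, then $\alpha(x)=\alpha(y)$. Also $\sum_n\mu(N_{\theta^n})<\infty$. By Borel–Cantelli, there is a set $G$ of full measure whose points satisfy $f^{-n}x\notin N_0$ for all $n\ge1$, and $f^{-n}x\notin N_{\theta^n}$ for all large $n$. Backward contraction gives:

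> **(∗)** If $x\in G$ and $y\in W^u(x)$, then $\alpha(f^{-n}x)=\alpha(f^{-n}y)$ for all large $n$. If $y$ is close enough to $x$ in the leaf, this holds for all $n\ge1$.

### The weakly mixing case

**Step 1: the tails of $\alpha$ are trivial.** Let $g$ be continuous with $\int g\,d\mu=0$. Weak mixing gives
$$\frac1N\sum_{n<N}\Big|\int g\circ f^n\,d\nu\Big|\to0$$
for every probability measure $\nu\ll\mu$. By Lemma 3 and the uniform continuity of $g$, the same holds for every plaque measure $\nu$.

Let $A$ belong to the past tail. Then so does $f^{-n}A$, and by (∗) its indicator is constant on almost every atom of $\eta$. Hence
$$\Big|\int_Ag\,d\mu\Big|=\Big|\int_{f^{-n}A}g\circ f^n\,d\mu\Big|\le\int\Big|\int g\circ f^n\,d\mu^\eta_x\Big|\,d\mu(x).$$
Averaging over $n$ and using dominated convergence gives $\int_Ag\,d\mu=0$. As $g$ is arbitrary, $\mu|_A=\mu(A)\mu$, so $\mu(A)\in\{0,1\}$. By (F3), the future tail is trivial too.

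**Step 2: $\bar d_n(\nu',\mu)\to0$ whenever $\nu'\ll\mu$.** Let $\rho=d\nu'/d\mu$ and $\mathcal A_k=\sigma(\alpha\circ f^i:i\ge k)$. A maximal coupling of the symbols at times $k,\dots,n-1$ gives
$$\bar d_n(\nu',\mu)\le\frac kn+\big\|\mathbb E(\rho\,|\,\mathcal A_k)-1\big\|_{L^1(\mu)} .$$
The last term tends to $0$ as $k\to\infty$, by Step 1 and the reverse martingale theorem.

**Step 3: $\bar d_n(\nu,\mu)\to0$ for every plaque measure $\nu$.** Take $X,Y,\nu'$ from Lemma 3. The symbols of $X$ and $Y$ at time $i\ge0$ agree unless $f^iY\in N_\varepsilon$. Since $\nu'\ll\mu$, the ergodic theorem gives
$$\bar d_n(\nu,\nu')\le\mathbb E\Big[\frac1n\sum_{i<n}1_{N_\varepsilon}(f^iY)\Big]\to\mu(N_\varepsilon).$$
By Step 2, $\limsup_n\bar d_n(\nu,\mu)\le\mu(N_\varepsilon)$. Now let $\varepsilon\to0$.

**Step 4: $\alpha$ is very weak Bernoulli.** Let $\alpha^-=\bigvee_{i\ge1}f^i\alpha$ and $\xi=\eta\vee\alpha^-$. By (∗), every atom of $\alpha^-$ that meets $G\cap\eta(x)$ has nonempty interior in $W^u(x)$. So there are only countably many such atoms.

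It follows that almost every $\mu^\xi_x$ is the normalized restriction of $\mu^\eta_x$ to a set of positive measure. It is therefore a plaque measure. By convexity, the supremum in (1) is at most $\int\bar d_n(\mu^\xi_x,\mu)\,d\mu(x)$, which tends to $0$ by Step 3. By (F4), $(f,\mu)$ is Bernoulli.

### The remaining case

If $f$ is not weakly mixing, there is a measurable function $e$ with $|e|=1$ and $e\circ f=\zeta e$, where $\zeta\ne1$. We apply Hopf's argument to it.

Choose a continuous $g$ with $\int g\bar e\,d\mu=1$. Eigenvalues are simple by ergodicity, so the ergodic theorem gives
$$S_N^\pm:=\frac1N\sum_{n<N}\zeta^{\mp n}\,g\circ f^{\pm n}\to e\quad\text{a.e.}$$
Work in one box. The limit of $S^-_N$ is constant along unstable plaques, so $e(u,v)=e_0(v)$ almost everywhere for some function $e_0$. By (2) and Fubini, there is $u_0$ such that $S_N^+(u_0,v)\to e_0(v)$ for $b$-almost every $v$.

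The functions $S_N^+(u_0,\cdot)$ are equicontinuous by (3), and they converge on a dense set. So they converge everywhere to a continuous function. Thus $e$ has a continuous version in each box. These versions agree on overlaps because $\mu$ has full support.

Finally, suppose that $\zeta^k=1$ for some $k\ge1$. Then $e^k$ is invariant, hence constant. As $M$ is connected, $e$ is constant, which contradicts $\zeta\neq1$. This proves Theorem 2. ∎

## 4. The center flow

From now on we assume (H). Let $\psi_t$ be the positively oriented unit-speed flow along $W^c$. The following statement is due to Bonatti and Zhang [BZ]. Our proof starts from the supremum of iterated lengths, which also appears in [P], and uses a recurrence argument in the style of Brin [B].

**Proposition 4.** *There is a continuous flow $\phi_t$, obtained by reparametrizing the orbits of $\psi_t$, that commutes with $f$ and permutes the stable leaves and the unstable leaves.*

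*Proof.* Regard $p=(x,t)\in M\times\mathbb R$ as the center path that starts at $x$ and has signed length $\ell(p)=t$. Applying $f$ to paths defines a homeomorphism $F$ of $M\times\mathbb R$.

For $r>0$, let $\omega_-(r)$ and $\omega_+(r)$ be the infimum and supremum of the lengths of all iterates of all center paths of length $r$. By neutrality, $0<\omega_-(r)\le\omega_+(r)<\infty$, and $\omega_+(r)\to0$ as $r\to0$. Length is additive, so each function $g=\ell\circ F^n$ satisfies
$$\begin{gathered}g(x,0)=0,\qquad \omega_-(r)\le g(x,t+r)-g(x,t)\le\omega_+(r),\\ |g(\psi_rx,t)-g(x,t)|\le\omega_+(r).\end{gathered} \tag{4}$$
Define
$$D(p)=\sup_{n\in\mathbb Z}\ell(F^np),\qquad H(p)=\inf_{O\ni p\text{ open}}\ \sup_OD .$$
Both functions are $F$-invariant and inherit (4). In particular, $D(x,\cdot)$ and $H(x,\cdot)$ are increasing homeomorphisms of $\mathbb R$.

**Step 1: recurrent points are dense.** The Borel bijection $(x,t)\mapsto(x,D(x,t))$ conjugates $F$ to $f\times\mathrm{id}$. Pulling back the product of $\mu$ and a Gaussian gives an $F$-invariant probability measure of full support. By Poincaré recurrence, the points that are recurrent in both time directions are dense.

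The orbit of such a point $q$ lies in both of its limit sets. Hence
$$D(q)=\limsup_{n\to+\infty}\ell(F^nq)=\limsup_{n\to-\infty}\ell(F^nq).$$

**Step 2: $H$ is invariant under holonomy.** Let $p=(x,t)$, and let $x'$ be close to $x$ in $W^s(x)$. Sliding $p$ along stable leaves inside its $cs$-leaf gives a center path $p'=(x',t')$.

For bounded $t$, this operation is defined at a uniform scale, is continuous in $(p,x')$, and is the identity when $x'=x$. It also commutes with $F$. Since the $F$-orbit of $p$ is bounded and stable distances contract,
$$\ell(F^np)-\ell(F^np')\to0\quad\text{as }n\to+\infty.$$

The function $D$ is lower semicontinuous. So by Step 1 there are recurrent points $q_k\to p$ with $D(q_k)\to H(p)$. Slide them along stable leaves to paths $q_k'\to p'$. Then
$$D(q_k')\ge\limsup_{n\to+\infty}\ell(F^nq_k')=\limsup_{n\to+\infty}\ell(F^nq_k)=D(q_k).$$
Hence $H(p')\ge H(p)$, and equality follows by symmetry. Reversing time gives the same conclusion for unstable holonomy.

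**Step 3: $H$ is continuous.** In the situation of Step 2,
$$|H(x',t)-H(x,t)|=|H(x',t)-H(x',t')|.$$
By (4), this is small when $x'$ is close to $x$ in its stable or unstable leaf, uniformly for bounded $t$. Also by (4), $H$ is uniformly continuous along center leaves and in $t$. Any two nearby points of $M$ are joined by three short paths: one unstable, one stable and one central. So $H$ is continuous.

**Step 4: the level sets of $H$ form a group.** Define $\tau_r(x)$ by $H(x,\tau_r(x))=r$. It is jointly continuous in $(r,x)$.

The $\tau_r$ are exactly the continuous functions $M\to\mathbb R$ whose graphs are $F$-invariant. Indeed, for any such function $\tau$, the function $H(x,\tau(x))$ is continuous and $f$-invariant, hence constant.

The maps $\Phi_r(x)=\psi_{\tau_r(x)}(x)$ commute with $f$. Concatenation of paths shows that $\tau_s+\tau_r\circ\Phi_s$ has an invariant graph. So there is a unique number $r*s$ with
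$$\tau_{r*s}=\tau_s+\tau_r\circ\Phi_s,\qquad\text{and then}\qquad\Phi_{r*s}=\Phi_r\circ\Phi_s .$$
These formulas show that $*$ is continuous and associative, with identity $0$. They also show that each map $r\mapsto r*s$ is an increasing homeomorphism of $\mathbb R$. Thus each $s$ has a left inverse, depending continuously on $s$, and $(\mathbb R,*)$ is a topological group.

Let $\kappa$ be a right Haar measure on this group. It has full support and no atoms. The function $\chi(r)=\int_0^rd\kappa$ is therefore continuous and strictly increasing, and right invariance gives $\chi(r*s)-\chi(s)=\chi(r)$. So $\chi$ is an isomorphism onto $(\mathbb R,+)$. Put $\phi_t=\Phi_{\chi^{-1}(t)}$.

By Step 2, sliding the path $(x,\tau_r(x))$ to $x'$ gives the path $(x',\tau_r(x'))$. Thus $\Phi_rx'\in W^s(\Phi_rx)$ for $x'$ near $x$ in $W^s(x)$. By connectedness this holds on the whole leaf. The same argument applies to unstable leaves. ∎

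## 5. Atomic or flow-invariant

We use the generic-point argument familiar from Furstenberg's work on group extensions [F]. Let
$$\Gamma=\{t\in\mathbb R:(\phi_t)_*\mu=\mu\}.$$
This is a closed subgroup of $\mathbb R$. Let $Z$ be the set of points whose forward $f$-orbits equidistribute to $\mu$. Then $\mu(Z)=1$.

If $x\in Z$, the orbit of $\phi_tx$ equidistributes to $(\phi_t)_*\mu$. So if both $x$ and $\phi_tx$ lie in $Z$, then $t\in\Gamma$. If $\Gamma\ne\mathbb R$, then $\Gamma$ is discrete, and $Z$ meets every compact center arc in a finite set. Therefore **either the center conditional measures are atomic, or the flow preserves $\mu$.**

## 6. Flow invariance gives absolute continuity

We first need Fubini's theorem inside a $cs$-leaf. Much stronger regularity of stable holonomies is known [Br], but here a direct proof is short.

**Lemma 5.** *Let $x\in M$.*

*(a) A compact subset $K$ of the leaf $W^c(x)$ satisfies $\lambda^c_x(K)=0$ if and only if $\lambda_x^{cs}(W^s(K))=0$.*

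*(b) For a Borel set $E$, put $E'=\{y:\lambda^s_y(E)>0\}$. Then $\lambda^{cs}_x(E)=0$ if and only if $\lambda^c_x(E')=0$.*

*Proof.* We first show that local stable holonomy between center arcs is uniformly bi-Lipschitz. Let $\gamma,\gamma'$ be short center arcs related by this holonomy. Let $l_i,l_i'$ be the lengths of $f^i\gamma,f^i\gamma'$. Corresponding points of these two arcs are within distance $\theta^i$. By neutrality, all these arcs are short enough that their length is at most twice the distance between their endpoints.

Let $n\ge0$ be the first time at which $\max(l_n,l'_n)\ge8\theta^n$. It exists because $l_i\ge\omega_-(l_0)$ for all $i$. If, say, $l_n\ge l_n'$, then
$$l_n'\ge l_n/2-2\theta^n\ge l_n/4 .$$
For $i<n$, the set $f^i(\gamma\cup\gamma')$ has diameter at most $9\theta^i$. Since $\log\|Df|E^c\|$ is Hölder, $\|Df^n|E^c\|$ varies on $\gamma\cup\gamma'$ by a uniformly bounded factor. So $l_0/l_0'$ is uniformly bounded above and below.

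Now fix a small $r>0$. For a short open center arc $I$, let $\pi:W^s_r(I)\to I$ be the projection along stable plaques. By transversality, nearby points $p,q$ of $W^s_r(I)$ are joined by a stable path and a center arc of length $O(d(p,q))$. So $\pi$ is locally Lipschitz. It is bi-Lipschitz along center arcs, so $\nabla\pi\ne0$ wherever $\pi$ is differentiable.

For Borel $E\subset W^s_r(I)$, the coarea formula gives
$$\int_E|\nabla\pi|\,d\lambda^{cs}=\int_I\lambda^s_y\big(E\cap W_r^s(y)\big)\,d\lambda^c(y).$$
This proves the local versions of (a) and (b).

To pass to whole leaves, apply the local versions to images under $f^n$, and use
$$W^s(y)=\bigcup_{n\ge0}f^{-n}W^s_r(f^ny),\qquad W^{cs}(x)=W^s(W^c(x)).$$
For the second identity, note that by Proposition 4 the sets $\bigcup_tW^s(\phi_ty)$ partition the connected leaf $W^{cs}(x)$ into open sets. ∎

**Proposition 6.** *If the flow preserves $\mu$, then $W^c$ and $W^{cs}$ satisfy (N).*

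*Proof.* Let $K$ be a compact subset of the leaf $W^c(x)$. By Lemma 5(a) and (F2),
$$\lambda^c_x(K)=0\iff\mu\big(W^u(W^s(K))\big)=0 .$$
The flow preserves $\mu$ and both strong foliations. So the condition on the right is unchanged when $K$ is replaced by $\phi_tK$.

Let $\sigma_x$ be the Radon measure on $\mathbb R$ given by Riemannian length along the curve $t\mapsto\phi_tx$. By the previous paragraph and inner regularity, the family of $\sigma_x$-null sets is invariant under translation. For Borel $C\subset\mathbb R$, Fubini gives
$$\int\sigma_x(C-t)\,dt=\int\mathrm{Leb}(C-s)\,d\sigma_x(s).$$
The left side vanishes exactly when $\sigma_x(C)=0$, and the right side exactly when $\mathrm{Leb}(C)=0$. So $\sigma_x\sim\mathrm{Leb}$. In other words,
$$\lambda^c_x(E)=0\iff\mathrm{Leb}\{t:\phi_tx\in E\}=0 .$$
Flow invariance also gives, for every $T>0$,
$$\int\mathrm{Leb}\{t\in[-T,T]:\phi_tx\in E\}\,d\mu(x)=2T\mu(E).$$
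Together these prove (N) for $W^c$.

Finally, apply (N) for $W^s$, then (N) for $W^c$, then Lemma 5(b):
$$\mu(E)=0\iff\mu(E')=0\iff\lambda^c_x(E')=0\text{ a.e.}\iff\lambda_x^{cs}(E)=0\text{ a.e.}$$
This is (N) for $W^{cs}$. ∎

**Proof of Theorem 1.** By §5, either case 1 holds or the flow preserves $\mu$. In the latter event, $W^c$ and $W^{cs}$ are leafwise absolutely continuous by Proposition 6. Theorem 2 then gives case 2 or case 3. The cases are mutually exclusive, because leaf volume has no atoms and a Bernoulli system has no nonconstant eigenfunction. ∎
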